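\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Cat}{\mathrm{Cat}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Dominant regions for arbitrary root lengths]
{Dominant regions and antichains \\ for arbitrary root lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kriloff showed that the correspondence between dominant regions
of the Catalan arrangement and antichains of positive roots is a bijection
in type $H_3$ and in dihedral types with any root lengths, but not in type
$H_4$. We decide the question for every finite root system with arbitrary
root lengths. In type $B_n$, $n\geq3$, with roots $\pm e_i\pm e_j$ and
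$\pm e_i/c$, the bijection holds exactly when $c\leq 1$; for $c>1$ and
large $n$, almost all antichains give empty regions. In type $F_4$ it holds
only for the two crystallographic ratios. We count the dominant regions for
all root lengths. We also construct a modified bijection that holds in every
type, including $H_4$, and characterize the empty regions.
\end{abstract}

\maketitle

\section{Introduction}

The dominant regions of the Catalan arrangement of a crystallographic root
system are indexed by the antichains of its root poset. This goes back to
Shi~\cite{Sh}, and Cellini and Papi~\cite{CP} gave a uniform proof. Both
sides of the correspondence make sense for any finite root system. Chen and
Kriloff~\cite{CK} proved that it remains a bijection in types $H_3$ and
$I_2(m)$, even if the two orbits of roots of $I_2(m)$, $m$ even, are scaled
independently. They also found that in type $H_4$ sixteen antichains give
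empty regions.

Scaling the orbits has a meaning in representation theory. The principal
series of a graded Hecke algebra with positive parameters $k_\alpha$ is
reducible along the hyperplanes $(v\mid\alpha)=\pm k_\alpha$
(see~\cite{KR}), which are the affine hyperplanes of the Catalan arrangement
of the root system $\{\alpha/k_\alpha\}$. For equal parameters, the indexing
of regions by antichains is one of the tools used to determine generic
unitary duals~\cite{BC}. In rank above two, the irreducible types with
unequal parameters are $B_n$ and $F_4$, and these are not decided
in~\cite{CK}. Here we complete the classification, and in the cases where
the bijection fails we determine what replaces it.

Some notation is needed to state the results. Let $\Phi$ be a finite root
system in the sense of~\cite{H}, so that no integrality is assumed, spanning
a Euclidean space $V$. Let $W$ be its reflection group, $\Phi^+$ and $\Delta$
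its positive and simple roots, and $C$ its open fundamental chamber. Put
$H_{\beta}=\{v\in V\mid (v\mid\beta)=1\}$. The \emph{dominant regions} are the
components of $C\smallsetminus\bigcup_{\beta\in\Phi^+}H_\beta$, and $N(\Phi)$
is their number. Write $\beta\leq\gamma$ when $\gamma-\beta$ is a nonnegative
real combination of $\Delta$. An \emph{increasing} (that is, upward closed)
set $I\subseteq\Phi^+$ is determined by the antichain $I_{\min}$ of its minimal
elements, and it defines the possibly empty set
\[
R_I=\{v\in C\mid (v\mid\beta)>1\text{ for }\beta\in I,\
(v\mid\beta)<1\text{ for }\beta\in\Phi^+\smallsetminus I\}.
\]
Conversely, the roots that exceed $1$ on a dominant region $R$ form an
increasing set $I_R$. The map $f\colon R\mapsto I_R$ is injective, and it is a
bijection when no $R_I$ is empty.

For $c>0$, let $B_n(c)$ and $F_4(c)$ be obtained from the crystallographic
systems $B_n$ and $F_4$ by dividing the short roots by $c$. They are
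crystallographic for $c=\frac12$ and $c=1$. Our main result,
Theorem~\ref{thm:main}, is that \emph{$f$ is a bijection if and only if no
irreducible component of $\Phi$ is similar to}
\[
H_4,\qquad B_n(c)\text{ with }n\geq3\text{ and }c>1,\qquad\text{or}\qquad
F_4(c)\text{ with }c\notin\{\tfrac12,1\}.
\]
Thus the failure in type $H_4$ is not an isolated one, and it already occurs
in rank three.

In Section~\ref{se:good} we call an antichain \emph{good} if its hyperplanes
have a common point in $C$, and \emph{bad} otherwise. By
\cite[Theorem 5.1]{CK}, empty regions exist exactly when bad antichains do.
Theorem~\ref{thm:bijection} gives, for every $\Phi$, an explicit bijection
from dominant regions to good antichains, which is the classical one whenever
$f$ is bijective. In particular the number of empty regions \emph{equals} the
number of bad antichains.

Section~\ref{se:B} treats $B_n(c)$. We describe the nonempty regions by
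shortest paths in a graph and prove that
\[
N(B_n(c))=\sum_{j=0}^{a}\binom{2n-1}{n-j},\qquad
a=\begin{cases}\min(\lceil c\rceil,n)&\text{if }2c\in\mathbb Z,\\
n&\text{otherwise.}\end{cases}
\]
For $c>1$ there are $(n+3)\binom{2n-1}{n}-2^{2n-1}$ antichains, so only a
fraction $O(n^{-1/2})$ of them give nonempty regions. In
Section~\ref{se:F} we show that $N(F_4(c))=178$ except at sixteen values of
$c$, where we also find the count. We then correct the even dihedral entry of
\cite[Table 1]{CK}. With this, $N(\Phi)$ is known for every finite root
system. Section~\ref{se:criterion} shows that a region is empty exactly when
it has one specific sign pattern on some minimal bad antichain. None of the
new calculations requires a computer; those for $F_4$ are tabulated in the
Appendix.

Apart from~\cite{CK}, the closest earlier work is that of Dorpalen-Barry and
Stump~\cite{DS}, who match regions, flats meeting a chamber, and antichains
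for crystallographic systems. The mechanism behind Sections~\ref{se:good}
and~\ref{se:criterion} is not specific to roots. The sign patterns met by a
convex set form a lopsided set in the sense of Lawrence~\cite{L}, and the
counting identity and the uniqueness of minimal missing patterns have known
counterparts for such sets~\cite{BCDK,KM}. We give direct proofs adapted to
the root order. Section~\ref{se:B} starts from Panyushev's semi-Catalan
arrangement~\cite{P} and uses the finite field method of
Athanasiadis~\cite{A}; for bijective counts when $c=\frac12$ or $1$,
see~\cite{DM}. The points cut out by good antichains of size $\dim V$ are
among the residual points classified by Heckman and Opdam~\cite{HO}, although
we do not use their classification. The different problem of finding other
orders on noncrystallographic roots is studied in~\cite{CS}.

\section{Properties of Good Antichains}\label{se:good}

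We use $\leq$ for arbitrary vectors of $V$. Note that $\beta<\gamma$ if and
only if $(v\mid\beta)<(v\mid\gamma)$ for all $v\in C$. We rely on the
following published results.

\begin{theorem}\label{thm:known}\quad
\begin{enumerate}
\item[(i)] If $\Phi$ is crystallographic, then $f$ is a bijection. If it is
also irreducible, with Coxeter number $h$ and degrees $d_i$, then
$N(\Phi)=\Cat(W)=\prod_i(h+d_i)/d_i$ \textup{\cite{Sh,CP}}.
\item[(ii)] If $\Phi$ is crystallographic, every antichain is $W$-conjugate
to a subset of $\Delta$ \textup{\cite{So}}.
\item[(iii)] In types $H_3$, $H_4$ and $I_2(m)$, with any root lengths, an
antichain has at most $|\Delta|$ elements. The map $f$ is a bijection for
$H_3$ and $I_2(m)$ but not for $H_4$. Moreover $N(H_3)=41$, $N(H_4)=413$, and
$N(I_2(m))=(3m+1)/2$ for odd $m$
\textup{\cite[2.11, 3.4, 4.3, Table 1]{CK}}.
\end{enumerate}
\end{theorem}

The next statement is \cite[Proposition 2.12]{CK}. Its proof there rests on
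an inspection of root posets, so we supply the step needed for $B_n(c)$ and
$F_4(c)$.

\begin{proposition}\label{prop:indep}
Every antichain $\Lambda\subseteq\Phi^+$ is linearly independent.
\end{proposition}

\begin{proof}
We first show that $|\Lambda|\leq|\Delta|$. We may assume that $\Phi$ is
irreducible and, by Theorem~\ref{thm:known}(iii), that it is obtained from a
crystallographic system by scaling orbits. The order within an orbit $O$ does
not depend on the scaling, so Theorem~\ref{thm:known}(ii) gives
\begin{equation}\label{eq:orbit}
|\Lambda\cap O|\leq|\Delta\cap O|.
\end{equation}
Summing over $O$ gives the bound. Now let $\Phi_0=\Phi\cap\mathrm{span}\,\Lambda$,
with positive system $\Phi_0\cap\Phi^+$. Its simple roots lie in $\Phi^+$, so
$\Lambda$ is also an antichain for $\Phi_0$. The bound for $\Phi_0$ reads
$|\Lambda|\leq\dim\mathrm{span}\,\Lambda$.
\end{proof}

\subsection{Definition}
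For $\Lambda\subseteq\Phi^+$ put
$\Int_C(\Lambda)=C\cap\bigcap_{\beta\in\Lambda}H_\beta$. Call $\Lambda$
\emph{good} if $\Int_C(\Lambda)\neq\emptyset$, and call an antichain
\emph{bad} if it is not good. This extends the terminology used in~\cite{CK}
for maximal antichains.

A good set is an antichain, hence linearly independent, and its subsets are
good. Every antichain with at most two elements is good. Indeed, if $\beta$ and
$\gamma$ are incomparable, then $(v\mid\beta-\gamma)$ changes sign on $C$, so
it vanishes at some $v\in C$, and we can rescale $v$.

\subsection{Construction}
Let $E\subseteq\Phi^+$. An \emph{$E$-region} is a component of
$C\smallsetminus\bigcup_{\beta\in E}H_\beta$. List the elements of $E$ as
$\beta_1,\dots,\beta_\ell$ so that $\beta_i<\beta_j$ implies $i<j$. For
$0\leq j\leq\ell$, let $\mathcal S_j$ be the set of pairs $(\Lambda,Q)$ in which
$\Lambda\subseteq\{\beta_{j+1},\dots,\beta_\ell\}$ is good and $Q$ is a
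component of
\[
\Int_C(\Lambda)\smallsetminus(H_{\beta_1}\cup\dots\cup H_{\beta_j}).
\]
We identify $\mathcal S_\ell$ with the set of $E$-regions and $\mathcal S_0$
with the set of good subsets of $E$. Given $(\Lambda,Q)\in\mathcal S_j$ with
$j\geq 1$, there is a unique $(\Lambda,Q')\in\mathcal S_{j-1}$ with
$Q\subseteq Q'$. Set
\[
g_j(\Lambda,Q)=\begin{cases}
(\Lambda\cup\{\beta_j\},\,Q'\cap H_{\beta_j})&
\text{if }Q'\cap H_{\beta_j}\neq\emptyset\text{ and }(v\mid\beta_j)>1\text{ on }Q,\\
(\Lambda,Q')&\text{otherwise,}
\end{cases}
\]
and let $g=g_1\circ\dots\circ g_\ell$. Each $g_j$ is one step of the usual
deletion and restriction recursion.

\begin{theorem}\label{thm:bijection}
For every finite root system and every $E\subseteq\Phi^+$, the map $g$ is a
bijection from the $E$-regions to the good antichains contained in $E$. For
$E=\Phi^+$ it satisfies $g(R)\subseteq(I_R)_{\min}$, with equality for all $R$
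if $f$ is a bijection.
\end{theorem}

\begin{proof}
Fix $(\Lambda,Q')\in\mathcal S_{j-1}$ with $\beta_j\notin\Lambda$. The set $Q'$
is convex and open in the affine space $X=\bigcap_{\beta\in\Lambda}H_\beta$. If
$H_{\beta_j}$ misses $Q'$, then $(\Lambda,Q')$ belongs to $\mathcal S_j$ and is
fixed by $g_j$. Otherwise $\Lambda\cup\{\beta_j\}$ is good, hence independent,
so $H_{\beta_j}$ does not contain $X$. It therefore cuts $Q'$ into two pieces,
which $g_j$ sends to $(\Lambda,Q')$ and
$(\Lambda\cup\{\beta_j\},Q'\cap H_{\beta_j})$. Components are determined by
their positions relative to $H_{\beta_1},\dots,H_{\beta_{j-1}}$. Hence the
latter pair lies in $\mathcal S_{j-1}$, and each pair in $\mathcal S_{j-1}$
whose antichain contains $\beta_j$ arises from exactly one $(\Lambda,Q')$. So
each $g_j\colon\mathcal S_j\to\mathcal S_{j-1}$ is a bijection.

Let $E=\Phi^+$. The image of $R$ in $\mathcal S_j$ lies on the same side as $R$
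of $H_{\beta_1},\dots,H_{\beta_j}$. Suppose that $g_j$ adjoins $\beta_j$. Then
$\beta_j\in I_R$. If $v\in Q'\cap H_{\beta_j}$ and $\beta_i<\beta_j$, then $i<j$
and $(v\mid\beta_i)<1$, so $\beta_i\notin I_R$. Thus
$g(R)\subseteq(I_R)_{\min}$. If $f$ is a bijection, then both $g(R)$ and
$(I_R)_{\min}$ run once through all antichains. Their sizes have the same sum,
so each inclusion is an equality.
\end{proof}

\begin{corollary}\label{cor:count}
The number of good antichains is $N(\Phi)$, and the number of bad antichains is
the number of increasing sets $I$ with $R_I=\emptyset$.
\end{corollary}

\subsection{Remark}
One cannot replace $g$ by $R\mapsto(I_R)_{\min}$, since in type $H_4$ some bad
antichains define nonempty regions \cite[4.2]{CK}. Taking
$E=\Phi^+\cap w^{-1}\Phi^+$ indexes the regions of the Shi arrangement in the
chamber $wC$, as is done in~\cite{DS} for crystallographic systems.

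\section{Empty and Nonempty Regions for Type $B_n$}\label{se:B}

In this section $n\geq2$ and $\Phi=B_n(c)$. The chamber is
$C=\{x_1>\dots>x_n>0\}$, and the positive roots are $e_1/c>\dots>e_n/c$
together with
\[
D=\{e_i\pm e_j\mid i<j\}.
\]
Here $\beta\leq\gamma$ means that all partial sums of the coordinates of
$\gamma-\beta$ are nonnegative.

\subsection{Notation}
For an increasing subset $F$ of the poset $D$, let $Q_F$ be the set of $x\in C$
with $(x\mid\beta)>1$ for $\beta\in F$ and $(x\mid\beta)<1$ for
$\beta\in D\smallsetminus F$. It does not depend on $c$. It is nonempty by
Theorem~\ref{thm:known}(i), because the increasing set of $B_n(1)$ generated by
$F$ meets $D$ in $F$. With the conventions $x_0=\infty$ and $x_{n+1}=0$, put
\[
m_i=\inf_{x\in Q_F}x_i,\qquad M_i=\sup_{x\in Q_F}x_i,\qquad
R_{F,p}=\{x\in Q_F\mid x_p>c>x_{p+1}\}\quad(0\leq p\leq n).
\]
The dominant regions are the nonempty sets $R_{F,p}$. Every increasing set has
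the form $I=F\cup\{e_1/c,\dots,e_p/c\}$, and then $R_I=R_{F,p}$.

Put $e_{-i}=-e_i$ and $x_{-i}=-x_i$. Define a weighted directed graph on
$\{\pm1,\dots,\pm n\}$ as follows. Whenever $e_u-e_w>0$, draw an arc $u\to w$,
of weight $-1$ if $e_u-e_w\in F$ and of weight $0$ otherwise. Whenever
$e_u-e_w\in D\smallsetminus F$, also draw an arc $w\to u$ of weight $1$. Then
$Q_F$ is defined by the inequalities $x_w-x_u<\mathrm{wt}(u\to w)$ over all
arcs. As $Q_F\neq\emptyset$, all cycles have positive weight. Let
$d(u,w)\in\mathbb Z\cup\{\infty\}$ be the least weight of a path from $u$ to $w$.

\begin{proposition}\label{prop:paths}
The set $R_{F,p}$ is nonempty if and only if $m_{p+1}<c<M_p$. For
$1\leq i\leq n$ we have $2m_i=-d(i,-i)$ and $2M_i=d(-i,i)$. In particular
$m_i,M_i\in\frac12\mathbb Z\cup\{\infty\}$.
\end{proposition}

\begin{proof}
The open subsets $\{x_p>c\}$ and $\{x_{p+1}<c\}$ cover the connected set $Q_F$.
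They therefore meet exactly when both are nonempty, which is the first claim.

The rest is the standard duality between paths and potentials. Let
$Y\subseteq\mathbb R^{2n}$ be defined by $y_w-y_u\leq\mathrm{wt}(u\to w)$ over
all arcs. We claim that $\sup_Y(y_w-y_u)=d(u,w)$ for $u\ne w$. Summing along a
path shows that $d(u,w)$ is an upper bound. Conversely, add arcs of a large
weight $T$ from $u$ to all other vertices, and let $y$ be the distance from $u$
in the enlarged graph. Then $y\in Y$, and $y_w-y_u$ tends to $d(u,w)$ as
$T\to\infty$.

The weighted graph is invariant under $(u\to w)\mapsto(-w\to-u)$. So for
$y\in Y$, the point $x$ with $2x_i=y_i-y_{-i}$ satisfies the weak inequalities,
which define the closure of $Q_F$. Every point $x$ of the closure arises in this
way, from $y_u=x_u$. The formulas follow.
\end{proof}

\begin{theorem}\label{thm:B}
For $\Phi=B_n(c)$ with $n\geq3$, the map $f$ is a bijection if and only if
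$c\leq1$.
\end{theorem}

\begin{proof}
$\Rightarrow)$ Let $c>1$ and consider
\[
\Lambda_{\pm}=\{e_{n-2}-e_{n-1},\ e_{n-1}\pm e_n,\ e_{n-2}/c\}.
\]
The last three partial sums of these roots are $(1,0,0)$, $(0,1,1\pm1)$ and
$\frac1c(1,1,1)$, so both sets are antichains. A point of
$\Int_C(\Lambda_\pm)$ satisfies $c=2\mp x_n$ with $x_n>0$. Hence $\Lambda_-$ is
bad if $c\leq2$, and $\Lambda_+$ is bad if $c\geq2$. By
Corollary~\ref{cor:count}, $f$ is not surjective.

$\Leftarrow)$ By Theorem~\ref{thm:known}(i) we may assume that
$c'-\frac12<c<c'$ with $c'\in\{\frac12,1\}$. Let
$I=F\cup\{e_1/c,\dots,e_p/c\}$ be increasing. We check the two inequalities of
Proposition~\ref{prop:paths}. The first is trivial for $p=n$ and the second for
$p=0$.

Let $p<n$. Since $e_{p+1}/c'\leq e_{p+1}/c$ and $e_{p+1}/c\notin I$, no element
of $F$ lies below $e_{p+1}/c'$. So the increasing set of $B_n(c')$ generated by
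$F$ omits $e_{p+1}/c'$. Its region is a nonempty subset of $Q_F$, whence
$m_{p+1}<c'$. As $m_{p+1}\in\frac12\mathbb Z$, we get
$m_{p+1}\leq c'-\frac12<c$.

Let $p>0$. If $c'=\frac12$, then $M_p>0$ gives $M_p\geq\frac12>c$. If $c'=1$,
then $e_p/c\leq2e_p$, so every element of $D$ above $2e_p$ lies in $F$. The
increasing set of $B_n(\frac12)$ generated by $F\cup\{2e_p\}$ thus meets $D$ in
$F$. Its region is nonempty, so $M_p>\frac12$, and hence $M_p\geq1>c$.
\end{proof}

\begin{theorem}\label{thm:Bcount}
Let $a=\min(\lceil c\rceil,n)$ if $2c\in\mathbb Z$, and let $a=n$ otherwise.
Then
\[
N(B_n(c))=\sum_{j=0}^{a}\binom{2n-1}{n-j}.
\]
In particular $N(B_n(c))=4^{n-1}+\binom{2n-1}{n}$ whenever $2c\notin\mathbb Z$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:paths}, $N(B_n(c))$ is constant between consecutive
elements of $\frac12\mathbb Z$, so we may assume $4c\in\mathbb Z$. Let $\chi$ be
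the characteristic polynomial of the arrangement
\[
x_i\pm x_j\in\{0,1,-1\}\quad(i<j),\qquad x_i\in\{0,c,-c\}.
\]
By Zaslavsky's theorem~\cite{Z} it has $(-1)^n\chi(-1)$ regions, and these are
shared equally among the $2^nn!$ chambers. For large primes $q$, the value
$\chi(q)$ is the number of points of $\mathbb F_q^n$ on none of the
hyperplanes~\cite{A}.

Write $q=2L+1$, and represent each nonzero pair $\pm x$ by an element of
$\{1,\dots,L\}$. Let $b$ represent $\pm c$. The sum of two distinct
representatives is never $0$ or $\pm1$ modulo $q$. Therefore
$\chi(q)=2^nn!\,T_n(L,b)$, where $T_n(L,b)$ counts the $n$-subsets of
$\{1,\dots,L\}$ that omit $b$ and have no two consecutive elements.

Without the condition on $b$ there are $T_n(L,0)=\binom{L-n+1}{n}$ subsets. From
one that contains $b$, remove $b$ and subtract $2$ from all larger elements.
This is a bijection onto the sets counted by $T_{n-1}(L-2,b-1)$, so
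\[
T_n(L,b)=\binom{L-n+1}{n}-T_{n-1}(L-2,b-1)\qquad(n\geq 1,\ 1\leq b<L).
\]
By reflection we may replace $b$ with $b'=\min(b,L+1-b)$. If $c\in\mathbb Z$,
then $b=c$. If $2c$ is odd, then $b=(q-2c)/2$ and $L+1-b=\lceil c\rceil$. If
$4c$ is odd, then $b=(q\pm4c)/4$, so $b'$ tends to infinity with $q$. In each
case $\min(b',n)=a$ for large $q$, and the recursion gives
\[
\chi(q)=2^nn!\sum_{j=0}^{a}(-1)^j\binom{L-n+1-j}{n-j}.
\]
This holds for infinitely many $q$, so it is a polynomial identity. Now put
$q=L=-1$ and use $\binom{-n-j}{n-j}=(-1)^{n-j}\binom{2n-1}{n-j}$.
\end{proof}

\begin{theorem}\label{thm:Banti}
For $c>1$ the root poset of $B_n(c)$ has $(n+3)\binom{2n-1}{n}-2^{2n-1}$
antichains. The proportion of them that give nonempty regions is $O(n^{-1/2})$,
uniformly in $c$.
\end{theorem}

\begin{proof}
Comparing partial sums gives the following relations, for $i<j$ and $k<l$. We
have $e_i+e_j\leq e_k+e_l$ exactly when $k\leq i$ and $l\leq j$. We have
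$e_i-e_j\leq e_k+e_l$ exactly when $k\leq i$. No sum lies below a difference.
Since $c>1$, the only relations between the two orbits are
$e_p/c\leq e_k+e_l$ for $k\leq p$.

Let $t(F)$ be the number of $i<n$ with $e_i+e_n\notin F$. By these relations,
the number of $p$ for which $F\cup\{e_1/c,\dots,e_p/c\}$ is increasing is
$n-t(F)$ if $t(F)>0$, and $n+1$ if $t(F)=0$.

Let $K=\sum K_nz^n$ be the generating function of the Catalan numbers. If
$t(F)=0$, then $F$ consists of all sums and an arbitrary increasing set of type
$A_{n-1}$, which gives $K_n$ choices. If $t(F)=t>0$, then $F$ contains every
$e_i+e_j$ with $i<n-t$, and is determined by two independent choices.
\begin{enumerate}
\item An increasing subset of $\{e_i+e_j\mid n-t\leq i<j<n\}$. These correspond
to partitions into distinct parts less than $t$, so there are $2^{t-1}$.
\item An increasing set of type $A_{n-1}$ omitting $e_{n-t}-e_n$. These
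correspond to Dyck paths of semilength $n$ that end with at least $t+1$ down
steps, which have generating function $z^{t+1}K^{t+2}$.
\end{enumerate}
Put $\rho=\sqrt{1-4z}=1-2zK$ and $B=\binom{2n-1}{n}$. The coefficients of
$z^{n+1}$ in $\rho^{-2}$, $\rho^{-1}$, $\rho$ and $\rho^2$ are $4^{n+1}$,
$8B-2K_n$, $-2K_n$ and $0$. Summing over $t$ and using
$z^2K^3=(1-\rho)^3/(8z)$ gives
\begin{align*}
\#\{F\mid t(F)>0\}&=[z^n]\,\frac{(1-\rho)^3}{8z\rho}=B-K_n,\\
\sum_Ft(F)&=[z^n]\,\frac{(1-\rho)^3}{8z\rho^2}=2^{2n-1}-3B+K_n.
\end{align*}
Hence there are $nB+K_n-\sum_Ft(F)=(n+3)B-2^{2n-1}$ increasing sets. By
Stirling's formula this is asymptotic to $4^n\sqrt{n}/(2\sqrt\pi)$, whereas
$N(B_n(c))<4^n$ by Theorem~\ref{thm:Bcount}.
\end{proof}

For example, if $c>1$ and $2c\notin\mathbb Z$, then $B_2(c)$, $B_3(c)$ and
$B_4(c)$ have $7$, $28$ and $117$ antichains, and $7$, $26$ and $99$ dominant
regions.

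\section{Types $F_4$ and $I_2(m)$, and the Classification}\label{se:F}

Let $\alpha_1,\alpha_2$ be the long and $\alpha_3,\alpha_4$ the short simple
roots of the crystallographic system $F_4$. Written as strings of coefficients,
its long and its short positive roots are
\begin{gather*}
1000,\ 0100,\ 1100,\ 0120,\ 1120,\ 0122,\ 1220,\ 1122,\ 1222,\ 1242,\ 1342,\ 2342;\\
0010,\ 0001,\ 0110,\ 0011,\ 1110,\ 0111,\ 1111,\ 0121,\ 1121,\ 1221,\ 1231,\ 1232.
\end{gather*}
We keep the names long and short for the two orbits of $F_4(c)$, and we use the
coordinates $x_i=(v\mid\alpha_i)$. The affine hyperplanes are $(v\mid\lambda)=1$
for $\lambda$ in the first list and $(v\mid\sigma)=c$ for $\sigma$ in the second.
The similarity
\[
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)\mapsto
(2c\alpha_4,\,2c\alpha_3,\,c\alpha_2,\,c\alpha_1)
\]
carries the positive roots of $F_4(c)$ to those of $F_4(\frac1{2c})$ and
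exchanges the orbits. We call it \emph{duality}.

\begin{theorem}\label{thm:F}
For $\Phi=F_4(c)$, the map $f$ is a bijection if and only if
$c\in\{\frac12,1\}$. Moreover $N(F_4(c))=178$, with the following exceptions.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
c&\frac12,\,1&\frac14,\,2&\frac13,\,\frac32&\frac23,\,\frac34&\frac16,\,3&
\frac15,\,\frac52&\frac25,\,\frac54&\frac35,\,\frac56\\ \hline
N(F_4(c))&105&160&161&173&174&176&177&177\\ \hline
\end{array}
\]
\end{theorem}

\begin{proof}
\textbf{Step 1}: Bad antichains. By Theorem~\ref{thm:known}(i) and
Corollary~\ref{cor:count}, the first claim follows once we find a bad antichain
for each $c\notin\{\frac12,1\}$. For $c>1$, the sets
$\{1000,0100,\frac1c1110\}$ and $\{1000,0120,\frac1c1110\}$ are antichains. Their
equations force $c=2+x_3$ and $c=2-x_3$ respectively, so at least one is bad.
Duality covers $c<\frac12$. For $\frac12<c<1$ we have $1<\frac1c<2$, so
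\[
\{1120,\ 0122,\ \tfrac1c0111,\ \tfrac1c1110\}
\]
is an antichain. Its long roots force $x_1=2x_4$ and its short roots force
$x_1=x_4$, so it is bad.

\smallskip
\textbf{Step 2}: Reduction to intervals. Let $w_{kl}(c)$ be the number of good
antichains with $k$ long and $l$ short roots. By~\eqref{eq:orbit} only
$k,l\leq2$ occur, and duality gives $w_{kl}(c)=w_{lk}(\frac1{2c})$. Each orbit
has twelve positive roots and eight incomparable pairs, listed in
Table~\ref{ta:pairs}. So by Corollary~\ref{cor:count},
\[
N(F_4(c))=1+24+16+w_{11}(c)+w_{21}(c)+w_{21}(\tfrac1{2c})+w_{22}(c).
\]
For nonempty antichains $P$ and $P'$ from the first and second list, let
$J(P,P')$ be the set of $c$ for which $P\cup\frac1cP'$ is good. These sets are
computed in the Appendix, and each is empty or an open interval.

\smallskip
\textbf{Step 3}: Counting endpoints. The Appendix shows that in each of the
families $(k,l)=(1,1),(2,1),(2,2)$, every $c\in(0,\infty)$ occurs as often as a
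left endpoint as it does as a right endpoint. Call this multiplicity
$\delta_{kl}(c)$. The left endpoint $0$ occurs $70$, $30$ and $7$ times
respectively. The number of intervals containing $c$ is the number of left
endpoints $<c$ minus the number of right endpoints $\leq c$. Hence
$w_{11}=70-\delta_{11}$, $w_{21}=30-\delta_{21}$ and $w_{22}=7-\delta_{22}$, so
\[
N(F_4(c))=178-\delta_{11}(c)-\delta_{21}(c)-\delta_{21}(\tfrac1{2c})-\delta_{22}(c).
\]
Table~\ref{ta:delta} now gives the stated values.
\end{proof}

Next let $m\geq4$ be even and $\theta=\pi/m$. Realize $I_2(m)$ with roots
$\beta_j$ at angle $j\theta$ for $j\in\mathbb Z/2m$, of length $1$ for even $j$
and length $r$ for odd $j$. The positive roots are $\beta_0,\dots,\beta_{m-1}$.

\begin{proposition}\label{prop:dihedral}
This root system has $\frac{3m}2+1-\nu$ dominant regions, where $\nu$ is the
number of pairs of integers $(k,l)$ such that $|k|,|l|<\frac m2$, the sum $k+l$
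is odd and positive, and $\cos k\theta=r\cos l\theta$.
\end{proposition}

\begin{proof}
There are $m+1$ good antichains of size at most one. Those of size two
correspond to the $W$-orbits of points that lie on no mirror and on two lines
$H_{\beta_i}$, $H_{\beta_j}$. By Proposition~\ref{prop:indep} such a point lies
on no third line. The mirrors are the lines at the angles $k\theta$,
$k\in\mathbb Z$. If $i-j$ is even, then $H_{\beta_i}\cap H_{\beta_j}$ lies on the
mirror exchanging $\beta_i$ and $\beta_j$. The orbits of pairs with $i-j$ odd are
represented by the $m/2$ pairs $\{\beta_0,\beta_d\}$ with $d$ odd and $0<d<m$.
The point $H_{\beta_0}\cap H_{\beta_d}$ has an angle $k\theta\in(-\pi,\pi]$ exactly
when $\cos k\theta=r\cos((d-k)\theta)>0$. Setting $l=d-k$ shows that exactly
$\nu$ of these $m/2$ points lie on mirrors. Now apply Corollary~\ref{cor:count}.
\end{proof}

\subsection{Remark}
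The entry for even $m$ in the arXiv version of \cite[Table 1]{CK} allows only
$\nu\leq2$, but larger values occur. For $m=12$ and $r=2\cos\theta$ the pairs are
$(\pm4,5)$ and $(\pm1,4)$, so there are $15$ dominant regions rather than $17$.
The bijection proved there is not affected.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a finite root system with arbitrary root lengths. Then $f$ is a
bijection if and only if no irreducible component of $\Phi$ is similar to $H_4$,
to $B_n(c)$ with $n\geq3$ and $c>1$, or to $F_4(c)$ with $c\notin\{\frac12,1\}$.
\end{theorem}

\begin{proof}
Dominant regions and increasing sets both decompose as products over the
components, so assume that $\Phi$ is irreducible. By the classification of finite
reflection groups, $\Phi$ is similar to a crystallographic system of type $A$,
$D$ or $E$, to $H_3$ or $H_4$, to a dihedral system, to $B_n(c)$ with $n\geq3$, or
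to $F_4(c)$. Apply Theorems~\ref{thm:known}, \ref{thm:B} and~\ref{thm:F}.
\end{proof}

\subsection{Consequences}
Theorems~\ref{thm:known}, \ref{thm:Bcount} and~\ref{thm:F} and
Proposition~\ref{prop:dihedral} give $N(\Phi)$ for every irreducible $\Phi$, and
$N$ is multiplicative over components. The comparison with Catalan numbers made
in~\cite{CK} therefore extends to all root lengths.

\begin{corollary}
If $\Phi$ is irreducible, then $N(\Phi)\geq\Cat(W)$, with equality if and only if
$\Phi$ is crystallographic.
\end{corollary}

\begin{proof}
The Catalan numbers of $B_n$, $F_4$, $H_3$, $H_4$ and $I_2(m)$ are
$\binom{2n}{n}$, $105$, $32$, $280$ and $m+2$. The claim can be read from the
counts above, except for $I_2(m)$ with $m$ even. There $N(\Phi)-m-1$ is the
number of incomparable pairs, and the simple roots form one such pair. Suppose
that it is the only one. By symmetry assume $r\geq1$, and put $s_j=\sin j\theta$.
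In a suitable basis of positive multiples of the simple roots,
$\beta_j=\|\beta_j\|(s_{j+1},s_j)$. First coordinates force
$\beta_{m-1}\leq\beta_{m-2}\leq\beta_1$. Second coordinates then give
$rs_1\leq s_2\leq rs_1$, so $r=2\cos\theta$. For $m=4$ and $m=6$ this is the
crystallographic ratio. For $m\geq8$, the roots $\beta_1=(s_1+s_3,s_2)$ and
$\beta_{m-4}=(s_3,s_4)$ are incomparable, a contradiction.
\end{proof}

\section{Criterion for a Given Region to Be Empty}\label{se:criterion}

Let $\Phi$ be arbitrary again. Call a bad antichain $S$ \emph{minimal} if all its
proper subsets are good. By Theorem~\ref{thm:bijection} there are then exactly
$2^{|S|}-1$ $S$-regions. So there is a unique subset $S^+\subseteq S$ for which
the system
\[
(v\mid\beta)>1\quad(\beta\in S^+),\qquad
(v\mid\beta)<1\quad(\beta\in S\smallsetminus S^+)
\]
has no solution in $C$. These patterns account for all empty regions.

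\begin{theorem}
An increasing set $I$ has $R_I=\emptyset$ if and only if $I\cap S=S^+$ for some
minimal bad antichain $S$.
\end{theorem}

\begin{proof}
$\Leftarrow)$ This is immediate from the definition of $S^+$.

$\Rightarrow)$ Put $h_\beta(v)=(v\mid\beta)-1$ for $\beta\in I$, and
$h_\beta(v)=1-(v\mid\beta)$ for the other positive roots. Choose
$S\subseteq\Phi^+$ minimal such that the inequalities $h_\beta>0$, $\beta\in S$,
have no common solution in $C$. It suffices to show that $S$ is a minimal bad
antichain. For each $\beta\in S$, pick $v_\beta\in C$ with $h_\gamma(v_\beta)>0$
for all $\gamma\in S\smallsetminus\{\beta\}$.

Fix $\gamma\in S$. Let $Z$ be the set of points in the convex hull of the
$v_\beta$ at which $h_\beta\geq0$ for all $\beta\in S\smallsetminus\{\gamma\}$. It
is a compact subset of $C$ containing $v_\gamma$. Let $v$ maximize $h_\gamma$ on
$Z$. Then $h_\gamma(v)\leq0$, since otherwise $(1-\epsilon)v+\epsilon v_\gamma$
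would solve all the inequalities for small $\epsilon>0$. If $h_\beta(v)>0$ for some
$\beta\in S\smallsetminus\{\gamma\}$, then $(1-\epsilon)v+\epsilon v_\beta$ lies in
$Z$ for small $\epsilon>0$. It has a larger value of $h_\gamma$, because
$h_\gamma(v_\beta)>0\geq h_\gamma(v)$, and this contradicts the choice of $v$.
Hence $v\in\Int_C(S\smallsetminus\{\gamma\})$, and every proper subset of $S$ is
good.

The set $S$ itself is not good, since otherwise all $2^{|S|}$ sign patterns would
occur by Theorem~\ref{thm:bijection}. In particular $|S|\geq2$. If $|S|=2$, then
$S=\{\beta,\gamma\}$ with $\beta<\gamma$. Each of the three patterns on $S$ that an
increasing set allows occurs along any ray in $C$, contrary to the choice of $S$.
So $|S|\geq3$, and $S$ is an antichain because all its pairs are good.
\end{proof}

\appendix
\section*{Appendix. The intervals in the proof of Theorem~\ref{thm:F}}
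\renewcommand{\arraystretch}{1.25}

\noindent\textbf{One long and one short root.}
Here $J(\{\lambda\},\{\sigma\})$ is the range of $(v\mid\sigma)/(v\mid\lambda)$ on
$C$. This is the open interval from the least to the greatest of the ratios
$\sigma_i/\lambda_i\in[0,\infty]$ of coefficients, ignoring $0/0$.
Table~\ref{ta:11} counts the positive left endpoints. There are $74$, so the
remaining $144-74=70$ left endpoints are $0$. By duality, the right endpoints are
the images of the left endpoints under $c\mapsto\frac1{2c}$. The totals in the
table are invariant under this map, so they also count the finite right endpoints.

\begin{table}[!ht]
\caption{Number of $\sigma$ giving each positive left endpoint, for each $\lambda$}
\label{ta:11}
\footnotesize\setlength{\arraycolsep}{4pt}
$\begin{array}{|c||*{12}{c|}|c|}\hline
&1000&0100&1100&0120&1120&0122&1220&1122&1222&1242&1342&2342&\text{Total}\\ \hline\hline
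1/4& & & & & & & & & &1&1&1&3\\
1/3& & & & & & & & & & &1&1&2\\
1/2& & & &4&2&6&3&4&4&3&2&3&31\\
2/3& & & & & & & & & & &1& &1\\
3/4& & & & & & & & & &1& & &1\\
1  &6&6&6&3&4&1&3&1&1& & & &31\\
3/2& & & &2& & & & & & & & &2\\
2  & &3& & & & & & & & & & &3\\ \hline
\end{array}$
\end{table}

\medskip\noindent\textbf{Two long roots and one short root.}
For each incomparable pair $P_i$ of long roots, $\Int_C(P_i)$ is an open polygon,
possibly unbounded. Table~\ref{ta:pairs} lists its vertices and unbounded
directions, where $\omega_3=(0,0,1,0)$, $\omega_4=(0,0,0,1)$ and
\begin{gather*}
u_1=(1,1,0,0),\quad u_2=(1,0,\tfrac12,0),\quad u_3=(1,0,0,\tfrac12),\quad
u_4=(0,1,0,0),\\
u_5=(0,0,\tfrac12,0),\quad u_6=(0,\tfrac12,0,\tfrac14),\quad u_7=(1,0,0,0).
\end{gather*}
The interval $J(P_i,\{\sigma\})$ is the range of $(v\mid\sigma)$ on this polygon.
Evaluating $\sigma$ at the vertices and directions gives Table~\ref{ta:21}, in
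which all endpoints are multiplied by $4$.

\begin{table}[!ht]
\caption{Incomparable pairs within each orbit}
\label{ta:pairs}
\small
$\begin{array}{|c||c|l||c|l|}\hline
i&P_i&\text{Vertices; directions}&P_i'&\text{Equation of }P_i'\\ \hline\hline
1&1000,\ 0100&u_1;\ \omega_3,\omega_4&0001,\ 0010&x_4=x_3\\
2&1000,\ 0120&u_1,u_2;\ \omega_4&0001,\ 0110&x_4=x_2+x_3\\
3&1000,\ 0122&u_1,u_2,u_3&0001,\ 1110&x_4=x_1+x_2+x_3\\
4&1100,\ 0120&u_2,u_4;\ \omega_4&0011,\ 0110&x_4=x_2\\
5&1100,\ 0122&u_2,u_3,u_4&0011,\ 1110&x_4=x_1+x_2\\
6&1120,\ 0122&u_3,u_4,u_5&0111,\ 1110&x_4=x_1\\
7&1220,\ 0122&u_3,u_5,u_6&0121,\ 1110&x_1=x_3+x_4\\
8&1220,\ 1122&u_5,u_6,u_7&0121,\ 1111&x_1=x_3\\ \hline
\end{array}$
\end{table}

\begin{table}[!ht]
\caption{The intervals $4J(P_i,\{\sigma\})$}
\label{ta:21}
\small
$\begin{array}{|c||*{8}{c|}}\hline
\sigma&P_1&P_2&P_3&P_4&P_5&P_6&P_7&P_8\\ \hline\hline
0010&(0,\infty)&(0,2)&(0,2)&(0,2)&(0,2)&(0,2)&(0,2)&(0,2)\\
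0001&(0,\infty)&(0,\infty)&(0,2)&(0,\infty)&(0,2)&(0,2)&(0,2)&(0,1)\\
0110&(4,\infty)&(2,4)&(0,4)&(2,4)&(0,4)&(0,4)&(0,2)&(0,2)\\
0011&(0,\infty)&(0,\infty)&(0,2)&(0,\infty)&(0,2)&(0,2)&(1,2)&(0,2)\\
1110&(8,\infty)&(6,8)&(4,8)&(4,6)&(4,6)&(2,4)&(2,4)&(2,4)\\
0111&(4,\infty)&(2,\infty)&(2,4)&(2,\infty)&(2,4)&(2,4)&(2,3)&(0,3)\\
1111&(8,\infty)&(6,\infty)&(6,8)&(4,\infty)&(4,6)&(2,6)&(2,6)&(2,4)\\
0121&(4,\infty)&(4,\infty)&(2,4)&(4,\infty)&(2,4)&(2,4)&(2,4)&(0,4)\\
1121&(8,\infty)&(8,\infty)&(6,8)&(4,\infty)&(4,8)&(4,6)&(3,6)&(3,4)\\
1221&(12,\infty)&(8,\infty)&(6,12)&(8,\infty)&(6,8)&(4,8)&(4,6)&(4,5)\\
1231&(12,\infty)&(10,\infty)&(6,12)&(8,\infty)&(6,10)&(6,8)&(5,6)&(4,6)\\
1232&(12,\infty)&(10,\infty)&(8,12)&(8,\infty)&(8,10)&(6,8)&(6,8)&(4,6)\\ \hline
\end{array}$
\end{table}

\medskip\noindent\textbf{Two long and two short roots.}
The equation of $P_j'$ in Table~\ref{ta:pairs} says that its two roots take the
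same value. Then $J(P_i,P_j')$ is the range of this common value on the part of
$\Int_C(P_i)$ where the equation holds. For example, $P_8$ and $P_6'$ give
$x=(t,2t,\frac{1-5t}2,t)$ with $0<t<\frac15$, so $c=\frac{1+t}2$ runs over
$(\frac12,\frac35)$. The results are in Table~\ref{ta:22}. By duality, transposing
that table has the effect of $c\mapsto\frac1{2c}$.

\begin{table}[!ht]
\caption{The intervals $J(P_i,P_j')$}
\label{ta:22}
\small
$\begin{array}{|c||*{8}{c|}}\hline
&P_1'&P_2'&P_3'&P_4'&P_5'&P_6'&P_7'&P_8'\\ \hline\hline
P_1&(0,\infty)&(1,\infty)&(2,\infty)&(1,\infty)&(2,\infty)&(2,\infty)&(2,3)&(3,\infty)\\
P_2&(0,\frac12)&(\frac12,1)&(\frac32,2)&(\frac12,1)&(\frac32,2)&(\frac32,2)&(\frac32,2)&\emptyset\\
P_3&(0,\frac14)&(\frac14,\frac13)&\emptyset&(\frac13,\frac12)&\emptyset&\emptyset&\emptyset&\emptyset\\
P_4&(0,\frac12)&(\frac12,1)&(1,\frac32)&(\frac12,1)&(1,\frac32)&(1,\frac32)&(1,\frac32)&\emptyset\\
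P_5&(0,\frac14)&(\frac14,\frac13)&\emptyset&(\frac13,\frac12)&\emptyset&\emptyset&\emptyset&\emptyset\\
P_6&(0,\frac14)&(\frac14,\frac13)&\emptyset&(\frac13,\frac12)&\emptyset&\emptyset&(\frac34,1)&(\frac56,1)\\
P_7&(\frac16,\frac14)&(\frac14,\frac13)&\emptyset&(\frac13,\frac12)&\emptyset&(\frac12,\frac23)&(\frac23,\frac34)&(\frac34,\frac56)\\
P_8&(0,\frac16)&\emptyset&\emptyset&\emptyset&\emptyset&(\frac12,\frac35)&(\frac35,\frac23)&(\frac23,\frac34)\\ \hline
\end{array}$
\end{table}

\medskip\noindent\textbf{Multiplicities.}
In Tables~\ref{ta:21} and~\ref{ta:22} the left endpoint $0$ occurs $30$ and $7$
times. Counting either the positive left endpoints or the finite right endpoints
gives the last two rows of Table~\ref{ta:delta}. As a check, at $c=1$ the good
antichains of sizes $0,\dots,4$ number $1,24,55,24,1$, which are the Narayana
numbers of type $F_4$.

\begin{table}[!ht]
\caption{Multiplicities of endpoints (zero for all other $c>0$)}
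\label{ta:delta}
\small
$\begin{array}{|c||*{14}{c|}}\hline
c&\frac16&\frac14&\frac13&\frac12&\frac35&\frac23&\frac34&\frac56&1&\frac54&\frac32&2&\frac52&3\\ \hline\hline
\delta_{11}&0&3&2&31&0&1&1&0&31&0&2&3&0&0\\
\delta_{21}&0&1&0&18&0&0&2&0&18&1&11&10&2&3\\
\delta_{22}&1&4&4&6&1&2&2&1&6&0&4&4&0&1\\ \hline
\end{array}$
\end{table}

\clearpage
\end{document}
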